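# Exact Quantization of the Spontaneous Hall Effect in Random Aharonov-Bohm Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study independent electrons in a Poisson array of Aharonov-Bohm flux tubes, with no expansion in the flux or in the density of tubes. The contact term at the tubes may be repulsive or attractive, and the two choices have the same scattering cross section. We prove that their dc Hall conductivities differ by exactly one conductance quantum, multiplied by the Fermi factor at zero energy. For tubes of half a flux quantum this determines each of them: the repulsive array has no Hall effect, while the attractive array has $\sigma_\perp=e^2/2\pi\hbar$ at zero temperature for almost every positive Fermi energy, although its spectrum has no gap. The main step is a proof that the Drude weight of the array vanishes at all energies. It does not assume localization.

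## I. Introduction

A flux tube acts on a charged particle although no magnetic field is present along the particle's path [1]. An array of equal tubes is therefore a simple place to look for macroscopic signs of broken parity and time reversal. Emparan and Valle Basagoiti [2] summed ladder diagrams for a dilute random array of weak tubes and found a spontaneous Hall conductivity $\pm e^2/8\pi$ (with $\hbar=1$). It depends on neither the flux nor the densities, and its sign follows that of the contact term needed to define a point flux. Their calculation leaves open whether this universality survives beyond the Born approximation.

Later work on the array has mostly concerned the effect of the mean field. Nielsen and Hedegård [3] and Shelankov [4] obtained Drude-type conductivities from the scattering by single tubes. For point tubes of $\alpha$ flux quanta the effective Lorentz force is proportional to $\sin2\pi\alpha$, and it vanishes at half flux. Desbois, Furtlehner and Ouvry [5] expressed the density of states through Brownian windings. Desbois, Ouvry and Texier [6] computed the Hall response of one tube, and that of the repulsive array to first order in $\alpha$. Rigorous results, such as those of Mine and Nomura [7], concern the spectrum.

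The closest work comes from the theory of the half-filled Landau level, which involves the Pauli Hamiltonian in a smooth random field. Wang, Cooper, Halperin and Stern [8] found a universal Hall conductivity there semiclassically. Kumar, Mulligan and Raghu [9] proposed that the zero-temperature Hall conductivities of the two spin components differ by $e^2/2\pi$. They supported this sum rule with supersymmetry, a flux-threading argument that assumes continuity in the disorder, and numerical work. We take from them the idea of comparing supersymmetric partners in the Kubo formula.

Supersymmetry alone cannot give the sum rule, which is false for free electrons. As we shall see, it holds precisely when the Drude weight vanishes. That disorder removes the Drude weight is widely believed, and Klein and Müller [10] recorded it as an open question for the Anderson model. It follows from pure point spectrum [11], which has recently been announced for the two-dimensional Anderson model with uniform site potentials [12]. We know of no such result for flux tubes, where quantum Hall transitions are expected.

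In this paper we prove that the Drude weight of the Poisson array vanishes, and we deduce the exact form of the effect found in Ref. 2. Let $\sigma^+$ and $\sigma^-$ refer to the repulsive and attractive contact terms. Let $\eta$ be the rate at which the electric field is switched on, and $f$ the Fermi function. For every flux $0<\alpha<1$ and every density of tubes,

$$
\lim_{\eta\to0}\,(\sigma_\perp^--\sigma_\perp^+)=\frac{e^2}{2\pi}f(0),\qquad
\lim_{\eta\to0}\,(\sigma_L^--\sigma_L^+)=0,\qquad
\lim_{\eta\to0}\,\eta\,\sigma_L^\pm=0. \tag{1.1}
$$

This holds for every chemical potential $\mu$ at positive temperature, and for almost every $\mu>0$ at zero temperature. At $\alpha=1/2$ we obtain the separate values

$$
\sigma_\perp^+=0,\qquad \lim_{\eta\to0}\sigma_\perp^-=\frac{e^2}{2\pi}f(0). \tag{1.2}
$$

Section II defines the model and proves that the longitudinal conductivity has no Drude term. Section III derives the transverse conductivity. Section IV interprets the results and states what remains open.

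## II. Longitudinal conductivity of the array

### A. The model

We set $\hbar=2m=1$. The tubes sit at the points of a Poisson process $X$ of density $n_i>0$. The tube at $a$ carries flux $2\pi\alpha_a$, with $0<\alpha_a<1$. We allow the $\alpha_a$ to be independent with a common distribution; in Ref. 2 they are all equal.

The vector potential $A$ is smooth and curl-free off $X$. Put $\Pi=-i\nabla-A$, and let $D$ be the closure of $\Pi_1-i\Pi_2$ on $C_c^\infty(\mathbb R^2\setminus X)$. The components of $\Pi$ commute on that space, so

$$
\|D^*\psi\|=\|D\psi\|=\|\Pi\psi\|\qquad(\psi\in\operatorname{dom}D). \tag{2.1}
$$

The two Hamiltonians are

$$
H_+=D^*D,\qquad H_-=DD^*. \tag{2.2}
$$

Formally, $H_\pm=\Pi^2\pm2\pi\sum_a\alpha_a\delta(x-a)$. The $s$ wave at a tube behaves as $r^{\pm\alpha_a}$, and all other partial waves are regular. These are the boundary conditions produced by the two critical contact couplings [13] used in Ref. 2. The operator $H_+$ is the Friedrichs extension of $\Pi^2$.

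An operator depending on the array is *covariant* if it transforms like $H_\pm$ under translations and gauge transformations. On such operators we use the usual trace per unit area [14],

$$
\mathcal T(B)=\mathbb E\operatorname{tr}(1_\Box B1_\Box),\qquad \|B\|_{\mathcal T}^2=\mathcal T(B^*B),
$$

where $\Box=[0,1)^2$ and $\mathbb E$ averages over arrays. The symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the ordinary trace and Hilbert-Schmidt norms.

Brownian paths avoid the tubes. The Feynman-Kac-Itô formula [15], applied on an exhaustion of $\mathbb R^2\setminus X$, therefore writes $e^{-\beta H_+}(x,y)$ as the free heat kernel times an averaged phase. Hence

$$
|e^{-\beta H_+}(x,y)|\le(4\pi\beta)^{-1}e^{-|x-y|^2/4\beta}, \tag{2.3}
$$

and in particular $H_+$ has no zero modes. If two potentials agree outside a closed set $\Sigma$, only paths that hit $\Sigma$ distinguish them, so

$$
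|(e^{-\beta H'_+}-e^{-\beta H_+})(x,y)|\le C_\beta\,e^{-c_\beta(|x-y|^2+\operatorname{dist}(x,\Sigma)^2)}. \tag{2.4}
$$

The constants do not depend on the arrays.

Let $Z(\beta)=\mathcal T(e^{-\beta H_+})$. Averaging the phase over the tubes gives the formula of Ref. 5,

$$
4\pi\beta Z(\beta)=\Big\langle\exp\Big[-n_i\beta\int d^2y\,\big(1-\mathbb E\,e^{2\pi i\alpha k(y)}\big)\Big]\Big\rangle .
$$

Here $k(y)$ is the winding number about $y$ of a Brownian loop of unit duration, and the brackets average over loops. Almost surely the loop is bounded and has regions with $k=1$. Dominated convergence then gives

$$
\beta Z(\beta)\le\frac1{4\pi},\qquad \lim_{\beta\to0}\beta Z(\beta)=\frac1{4\pi},\qquad \lim_{\beta\to\infty}\beta Z(\beta)=0. \tag{2.5}
$$

We shall need a particular gauge. Let $\gamma$ be a smooth step, equal to $0$ below $-1$ and to $1$ above $1$. For $x_2<0$ let $\ell(x_2)\in(0,1]$ be smooth, equal to $|x_2|$ near $0$ and to $1$ for $x_2\le-1$. Define

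$$
b(x)=2\pi\nabla\big[\gamma(x_1/\ell(x_2))\big]\quad(x_2<0),\qquad b(x)=0\quad(x_2\ge0). \tag{2.6}
$$

This is a unit flux at the origin, with a thickened string pointing down. We give the tube at $a$ the potential $\alpha_ab$, translated to $a$ and rotated so that its string points horizontally away from the axis $x_1=0$. The sum over tubes is locally finite and covariant under vertical translations. On each side of the axis it depends only on the tubes on that side.

Write $h=e^{-H_+}$, $\chi=1_{x_1>0}$ and $S=\mathbb R\times[0,1)$. For two arrays we have the uniform bounds

$$
\begin{aligned}
\|h'-h\|_1&\le C&&\text{if }A'=A\text{ outside a fixed bounded set},\\
\|(h'\chi-\chi h)1_S\|_1&\le C&&\text{if }A'=A\text{ for }x_1>0 .
\end{aligned} \tag{2.7}
$$

To see this, take $J=1$ or $J=\chi$, put $K_0=h'^{1/2}J-Jh^{1/2}$, and write $h'J-Jh=h'^{1/2}K_0+K_0h^{1/2}$. By (2.3) and (2.4), the kernel of $K_0$ has Gaussian decay in $x-y$ and in the distance from the bounded set or from the axis. Now cut the plane into unit squares, bound the trace norm of each product of blocks by the product of their Hilbert-Schmidt norms, and sum.

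### B. The Kubo formula

For discrete levels, the conductivity at frequency $i\eta$ is

$$
\sigma_{jk}=\frac{e^2}{\rm Area}\sum_{n,m}w(E_n,E_m)\frac{\langle n|v_j|m\rangle\langle m|v_k|n\rangle}{\eta-i(E_n-E_m)},\qquad
w(E,E')=\frac{f(E')-f(E)}{E-E'},
$$

with $w=-f'$ on the diagonal. For both Hamiltonians the velocity $v=i[H_\pm,x]$ satisfies $v_1+iv_2=2D^*$ as a quadratic form. We take $\sigma_L=(\sigma_{11}+\sigma_{22})/2$ and $\sigma_\perp=(\sigma_{12}-\sigma_{21})/2$. Only $|\langle n|D^*|m\rangle|^2$ enters these combinations.

In infinite volume the sum becomes an integral against the velocity correlation measure [10,14]. If $P_\pm$ are the spectral projections of $H_\pm$, this measure is $m_\pm(I\times J)=\|P_\pm(I)D^*P_\pm(J)\|_{\mathcal T}^2$. With $\Delta=E-E'$, the conductivities we study are thus

$$
\sigma_L^\pm=2e^2\!\int\frac{w\,\eta}{\Delta^2+\eta^2}\,dm_\pm,\qquad
\sigma_\perp^\pm=-2e^2\!\int\frac{w\,\Delta}{\Delta^2+\eta^2}\,dm_\pm. \tag{2.8}
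$$

Convergence of these integrals is checked in Sec. III.

Both measures derive from the overlap measure

$$
M(I\times J)=\|P_-(I)P_+(J)\|_{\mathcal T}^2 .
$$

Indeed, the polar decomposition gives $D^*=H_+^{1/2}W^*=W^*H_-^{1/2}$, where $W$ is an isometry onto $(\ker H_-)^\perp$ and $WP_+(I)=P_-(I)W$. Therefore

$$
P_+(I)D^*P_+(J)=W^*H_-^{1/2}P_-(I)P_+(J),\qquad
P_-(I)D^*P_-(J)=P_-(I)P_+(J)H_+^{1/2}W^*.
$$

The factors $W^*$ do not change the norms, so

$$
dm_+=E\,dM,\qquad dm_-=E'\,dM. \tag{2.9}
$$

The Drude term, proportional to $1/\eta$, comes from the mass of $M$ on the diagonal $\Delta=0$. The rest of this section shows that there is none.

### C. The asymptotic velocity

It is convenient to let the bounded operator $h$ generate the motion, $U_t=e^{-ith}$. By (2.3), its velocity $u=i[h,x]$ is bounded and has finite $\mathcal T$-norm. We have

$$
U_t^*xU_t=x+t\,\bar u(t),\qquad \bar u(t)=\frac1t\int_0^tU_s^*uU_s\,ds .
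$$

By von Neumann's ergodic theorem, $\bar u(t)$ converges in $\mathcal T$-norm to a bounded covariant $V=(V_1,V_2)$ that commutes with $h$. *The limit is the same for $t\to+\infty$ and $t\to-\infty$.* Comparing past and future averages, as in Hopf's argument in ergodic theory, is the basis of what follows.

Duhamel's formula gives $u_1+iu_2=-2\int_0^1e^{-sH_+}D^*e^{-(1-s)H_+}ds$. The time average keeps the part with $E=E'$, so

$$
\|V_1+iV_2\|_{\mathcal T}^2=4\int_{\Delta=0}E\,e^{-2E}\,dM. \tag{2.10}
$$

Since $M$ has no mass at $E'=0$, it suffices to prove $V=0$.

Fix times $t_n\to\infty$ along which $\|\bar u(\pm t_n)-V\|^2_{\mathcal T}$ and $\int_{-1}^1\|\bar u(st_n)-V\|_{\mathcal T}^2\,ds$ are summable. Then, almost surely, $\bar u(st_n)\to V$ strongly for $s=\pm1$ and for almost every $s\in[-1,1]$. Along these times $x_j/t+\bar u_j(t)\to V_j$ in the strong resolvent sense. It follows that $V_1$ and $V_2$ commute, and that for every bounded continuous $F$ on $\mathbb R^2$,

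$$
U_t^*F(x/t)U_t\to F(V)\quad\text{strongly},\qquad t=st_n. \tag{2.11}
$$

Let $\nu_X$ be a probability measure with the same null sets as the joint spectral measure of $(h,V)$. To be definite, take a weighted sum of the spectral measures of a fixed basis, in the gauge above. Its null sets do not depend on the gauge or on the origin. Put $\bar\nu=\mathbb E\,\nu_X$. By isotropy, a null set of $\bar\nu$ remains null when the velocity variable is rotated.

### D. Vanishing of the Drude weight

The proof has three steps. Resampling a half-plane shows that ballistic states of a given energy have no sharp velocities. This implies that they cannot be scattered by a local change of the array. Yet moving one tube along a line, by a succession of local changes, shifts the phase of every wave that crosses the line.

**1. Resampling a half-plane.** We show that *almost surely $\nu_X\ll\bar\nu$ on $\{V\ne0\}$.* Fix $\delta>0$, and let $P$ project on the part of the subspace $V_1>\delta$ whose spectral measure is singular to $\bar\nu$. This projection is covariant, and $\mathcal T(P)\le\delta^{-2}\|V_1\|_{\mathcal T}^2$. By isotropy it is enough to prove $P=0$.

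Take an independent copy $\hat X$ of the array. Let $X'$ consist of the right half of $X$ and the left half of $\hat X$, and let $X''$ consist of the other two halves. Then $X'$ and $X''$ are independent Poisson arrays.

On operators depending on $(X,\hat X)$ and covariant under vertical translations, use the trace per unit length $\tau(B)=\mathbb E\operatorname{tr}(1_SB1_S)$. By (2.7), both $[h,\chi]$ and $K=h'\chi-\chi h$ are $\tau$-integrable. For a vertically covariant spectral projection $R$ of $(h,V)$, define its current through the axis,

$$
j(R)=\tau(R\,i[h,\chi]).
$$

Suppose that the spectral measure on $R$ is singular to $\nu_{X'}$. We claim that $j(R)=0$, and we adapt an identity from trace-class scattering theory [16] to prove it. Put $\Omega_t=U_t'^*\chi U_tR$. Then

$$
t\,j(R)=\tau(\Omega_t^*\Omega_t-\Omega_0^*\Omega_0)=\operatorname{Re}\tau\big[(\Omega_t+\Omega_0)^*(\Omega_t-\Omega_0)\big].
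$$

Insert $\Omega_t-\Omega_0=i\int_0^tU_s'^*KRU_s\,ds$, and use cyclicity together with $U'_s\Omega_tU_s^*=\Omega_{t-s}$. This gives

$$
j(R)=-\operatorname{Im}\mathbb E\operatorname{tr}(\bar\Omega_t^*K1_S),\qquad \bar\Omega_t=\int_{-1}^1\Omega_{st}\,ds. \tag{2.12}
$$

For fixed arrays, let $Y$ be a weak limit point of $\bar\Omega_{t_n}$. Clearly $Y=YR$. Also $h'Y=Yh$, because $\|h'\bar\Omega_t-\bar\Omega_th\|\le2/t$. Finally $F(V')Y=YF(V)$ by (2.11), because $F(x/t)$ commutes with $\chi$. So $Y$ intertwines mutually singular spectral measures, and it must vanish. Thus $\bar\Omega_{t_n}\to0$ weakly, and dominated convergence in (2.12) proves the claim. The same argument, with $1-\chi$ in place of $\chi$, applies to $X''$.

Now use the Lebesgue decomposition to write $P=R'+R''$, with $R'$ singular and $R''$ absolutely continuous with respect to $\nu_{X'}$. Then $j(R')=0$. Let $G$ be a $\bar\nu$-null set, determined by $X'$, that carries the part of $\nu_{X'}$ singular to $\bar\nu$. The spectral measure on $R''$ is carried by $G$. By independence,

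$$
\mathbb E[\nu_{X''}(G)\mid X']=\bar\nu(G)=0 .
$$

Hence $R''$ is singular to $\nu_{X''}$, so $j(R'')=0$ and $j(P)=0$.

On the other hand, $P$ carries the same current through every vertical line, and $\int dL\;i[h,1_{x_1>L}]=u_1$. Therefore

$$
j(P)=\mathcal T(Pu_1)=\mathcal T(PV_1)\ge\delta\,\mathcal T(P),
$$

which forces $P=0$.

Let $\lambda$ denote the spectral variable of $h$. If $g(\lambda)$ is a nonvanishing Borel vector function on a Borel set, the rotated copies of its graph are disjoint. They are therefore all $\bar\nu$-null. We conclude that, almost surely,

$$
\nu_X(\operatorname{graph}g)=0\quad\text{for every such }g. \tag{2.13}
$$

**2. Local changes.** Consider two arrays that satisfy (2.11) and (2.13), and whose potentials agree outside a bounded set. Label their operators by $0$ and $1$. By (2.7), $K=h_1-h_0$ is trace class. We show that for bounded $Y$,

$$
h_1Y=Yh_0,\quad \operatorname{Ran}Y\perp\ker V^{(1)}\quad\Longrightarrow\quad\operatorname{tr}(Y^*K)=0. \tag{2.14}
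$$

We treat the singular and absolutely continuous subspaces of $h_0$ separately.

For the singular subspace we use a standard construction [17]. Given $r$ vectors $\phi_i$ in it, choose finitely many disjoint intervals $I_k$, of total length less than $\epsilon/r$, that carry all but $\epsilon$ of their spectral weights. The projection $Q$ on the span of the vectors $1_{I_k}(h_0)\phi_i$ satisfies $\|[Q,h_0]\|_1\le r\sum|I_k|<\epsilon$. In this way we obtain finite-rank $Q_n$, tending strongly to the singular projection, for which

$$
\operatorname{tr}(Q_nY^*K)=\operatorname{tr}([Q_n,h_0]Y^*)\to0 .
$$

So this subspace contributes nothing.

Write the two absolutely continuous subspaces as direct integrals over $d\lambda$. The operators $Y$, $V^{(0)}$ and $V^{(1)}$ act fibrewise. If $K=\sum_k\kappa_k|\xi_k\rangle\langle\zeta_k|$ is the singular value expansion, put $K(\lambda)=\sum_k\kappa_k|\xi_k(\lambda)\rangle\langle\zeta_k(\lambda)|$. Then $\int\|K(\lambda)\|_1d\lambda\le\|K\|_1$, and the remaining contribution to the trace is $\int\operatorname{tr}[Y(\lambda)^*K(\lambda)]\,d\lambda$.

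For vectors $\psi_0,\psi_1$ with bounded fibre norms, Plancherel's theorem gives the absolutely convergent identity

$$
2\pi i\int\langle\psi_1(\lambda),K(\lambda)\psi_0(\lambda)\rangle\,d\lambda
=\int_{-\infty}^{\infty}\frac{d}{dt}\langle U^{(1)}_t\psi_1,U^{(0)}_t\psi_0\rangle\,dt .
$$

Suppose that the velocity spectra of $\psi_0$ and $\psi_1$ lie in disjoint closed sets. By (2.11) the overlap tends to zero both at $t=t_n$ and at $t=-t_n$, so the right side vanishes. We may multiply $\psi_0$ by any bounded function of $\lambda$, and let the vectors and the closed sets range over countable generating families. It follows that

$$
V^{(1)}(\lambda)K(\lambda)=K(\lambda)V^{(0)}(\lambda)\quad\text{for almost every }\lambda .
$$

The compact operator $K(\lambda)K(\lambda)^*$ thus commutes with $V^{(1)}(\lambda)$. Its nonzero eigenspaces are finite dimensional, so they are spanned by eigenvectors of $V^{(1)}(\lambda)$. If a nonzero velocity occurred among these for a set of $\lambda$ of positive measure, a measurable choice of it would contradict (2.13). Hence $\operatorname{Ran}K(\lambda)\subset\ker V^{(1)}(\lambda)$, so $Y(\lambda)^*K(\lambda)=0$. This proves (2.14).

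**3. Moving one tube along a line.** Add to $X$ a tube at $(0,l)$, with $l$ an integer and with potential $\alpha\,b(x_1,x_2-l)$. Call the resulting operators $h_l$ and $U^{(l)}_t$. Properties (2.11) and (2.13) hold almost surely and are translation invariant. By the Mecke formula for the Poisson process [18], they also hold almost surely with the added tube, for almost every $\alpha$ in the flux distribution. Fix such an $\alpha$.

As $l\to-\infty$ the added potential disappears from every bounded region. As $l\to+\infty$ it becomes the pure gauge $2\pi\alpha\nabla\gamma(x_1)$. For $\epsilon,t>0$ put

$$
\Gamma=\chi_>U_t\chi_<,\qquad \chi_>=1_{x_1>1+\epsilon t},\qquad \chi_<=1_{x_1<-1}.
$$

Expand $U^{(l)}_t-1$ in powers of $h_l$. By (2.3) its kernel has a square-integrable bound in $x-y$, uniform in $l$ and in the array. By (2.4) the kernel of $\chi_>U^{(l)}_t\chi_<$ tends to that of $\Gamma$ as $l\to-\infty$, and to that of $e^{2\pi i\alpha}\Gamma$ as $l\to+\infty$. Hence

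$$
(e^{2\pi i\alpha}-1)\,\tau(\Gamma^*\Gamma)=\sum_l\mathbb E\operatorname{tr}\big[1_S\Gamma^*(U_t^{(l+1)}-U_t^{(l)})\big]
=\mathbb E\operatorname{tr}\big[\Gamma^*(U_t^{(1)}-U_t^{(0)})\big].
$$

In the last step we translated the $l$th term down by $l$ and summed over strips. This is allowed because $\|U_t^{(1)}-U_t^{(0)}\|_1\le Ct$. With $K=h_1-h_0$, Duhamel's formula now gives

$$
(e^{2\pi i\alpha}-1)\frac{\tau(\Gamma^*\Gamma)}t=-i\,\mathbb E\operatorname{tr}(Y_t^*K),\qquad
Y_t=\frac1t\int_0^tU^{(1)*}_{t-s}\,\Gamma\,U_s^{(0)*}ds. \tag{2.15}
$$

Here $\|Y_t\|\le1$ and $\|h_1Y_t-Y_th_0\|\le2/t$. If $V^{(1)}\phi=0$, then (2.11) gives

$$
\|Y_{t_n}^*\phi\|\le\int_0^1\|\chi_>U^{(1)}_{st_n}\phi\|\,ds\to0 .
$$

Every weak limit point of $Y_{t_n}$ therefore satisfies the hypotheses of (2.14). By dominated convergence the right side of (2.15) tends to zero along $t_n$. Since $\alpha$ is not an integer, $\tau(\Gamma^*\Gamma)/t_n\to0$.

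It remains to relate this transmitted flux to $V$. Let $\rho_t(x-y)=\mathbb E|(U_t-1)(x,y)|^2$, and define $F\ge0$ by $F(s)^2=\min\{1,(s-2\epsilon)_+\}$. For $\epsilon t\ge3$,

$$
\tau(\Gamma^*\Gamma)=\int(\xi_1-2-\epsilon t)_+\,\rho_t(\xi)\,d^2\xi\;\ge\;t\,\mathbb E\,\|F(x_1/t)U_t1_\Box\|_2^2 .
$$

By (2.11) and Fatou's lemma, $\|F(V_1)\|_{\mathcal T}=0$, that is, $V_1\le2\epsilon$. Since $\epsilon$ is arbitrary and the array is isotropic, $V=0$. By (2.10),

$$
M\{\Delta=0\}=0. \tag{2.16}
$$

## III. The transverse conductivity

Subtracting the two Hall conductivities in (2.8) and using (2.9), we find

$$
\sigma_\perp^--\sigma_\perp^+=2e^2\int w\,\frac{\Delta^2}{\Delta^2+\eta^2}\,dM. \tag{3.1}
$$

We therefore need $\int w\,dM$. It can be computed using estimates on $H_+$ only.

Let $N$ be the density of states measure of $H_+$. The $E'$ marginal of $M$ is $N$. On $E>0$ the $E$ marginal is also $N$, since there $P_-=WP_+W^*$. Moreover, (2.1) gives $\|D^*P_+(J)\|_{\mathcal T}=\|DP_+(J)\|_{\mathcal T}$, or

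$$
\int_{E'\in J}E\,dM=\int_{E'\in J}E'\,dM. \tag{3.2}
$$

In other words, the conditional mean of $E$ given $E'$ is $E'$.

We begin with $f(E)=e^{-\beta E}$. Then $w$ equals

$$
L_\beta(E,E')=\int_0^\beta e^{-sE-(\beta-s)E'}ds,
$$

and we put $I(\beta)=\int L_\beta\,dM$.

Let $z=x_1+ix_2$. From $[D,z]=-2i$ and $[D^*,z]=0$, Duhamel's formula gives

$$
[De^{-\beta H_+},z]=-2ie^{-\beta H_+}+2i\int_0^\beta De^{-sH_+}D^*e^{-(\beta-s)H_+}ds .
$$

The integral converges in the trace norm of $\mathcal T$. Indeed $\|De^{-sH_+}\|=\|D^*e^{-sH_+}\|\le s^{-1/2}$, and one of the two exponentials always contains the integrable factor $e^{-\beta H_+/4}$. The left side has zero trace, because $z$ commutes with $1_\Box$. Using $De^{-sH_+}D^*=H_-e^{-sH_-}$, we obtain the $f$-sum rule in the form

$$
Z(\beta)=\int E\,L_\beta\,dM. \tag{3.3}
$$

Now separate the zero modes of $H_-$:

$$
I(\beta)=I_>(\beta)+\int_0^\beta Z_0(s)\,ds,\qquad I_>(\beta)=\int_{E>0}L_\beta\,dM,\qquad Z_0(s)=\int_{E=0}e^{-sE'}dM .
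$$

Convexity gives $L_\beta\le\beta(e^{-\beta E}+e^{-\beta E'})/2$, so $I_>\le\beta Z\le1/4\pi$. Next, integrate the identity $\partial_\beta L_\beta=e^{-\beta E'}-EL_\beta$ over $E>0$ and over an interval of $\beta$. By (3.3) this yields

$$
I_>'=(Z-Z_0)-Z=-Z_0 .
$$

Thus $I$ is constant, and it equals $I_>(0^+)\le1/4\pi$. In the other direction, (3.2) and Jensen's inequality give $I(\beta)\ge\beta Z(\beta)$, which tends to $1/4\pi$ as $\beta\to0$. Therefore

$$
I(\beta)=\frac1{4\pi}\qquad\text{for all }\beta>0. \tag{3.4}
$$

To pass to a general $f$, spread the mass of $M$ at $(E,E')$ uniformly over the interval between $E$ and $E'$. The resulting measure on $[0,\infty)$ has Laplace transform $I(\beta)/\beta$, so it is Lebesgue measure divided by $4\pi$. Since $w$ is the average of $-f'$ over the same interval,

$$
\int w\,dM=\frac{f(0)}{4\pi} \tag{3.5}
$$

at every positive temperature. At zero temperature, by (2.16), the left side is the density of the spread measure at $\mu$. So (3.5) holds for almost every $\mu>0$.

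The same reasoning shows that $w\min(E,E')$ is integrable. As $E,E'\le\min(E,E')+|\Delta|$, the integrals (2.8) converge absolutely. Dominated convergence and (2.16) then give $\eta\sigma_L^\pm\to0$. We also have

$$
\sigma_L^+-\sigma_L^-=2e^2\int w\,\frac{\eta\Delta}{\Delta^2+\eta^2}\,dM\to0 .
$$

Finally, (3.1), (3.5) and (2.16) give

$$
\lim_{\eta\to0}(\sigma_\perp^--\sigma_\perp^+)=\frac{e^2}{2\pi}f(0)-2e^2\int_{\Delta=0}w\,dM=\frac{e^2}{2\pi}f(0). \tag{3.6}
$$

This completes the proof of (1.1). In two situations we can also find each Hall conductivity separately.

*Half flux.* Complex conjugation reverses all the fluxes. Multiplication by the phase of an entire function with simple zeros on $X$ then adds one flux quantum to each tube. Both operations preserve $C_c^\infty(\mathbb R^2\setminus X)$. Together they carry $H_+$ with fluxes $\alpha_a$ into $H_+$ with fluxes $1-\alpha_a$, and on its form domain they carry $D^*$ into $-D$.

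Suppose that all $\alpha_a=1/2$, or more generally that their distribution is symmetric about $1/2$. Then

$$
m_+(I\times J)=\|P_+(I)DP_+(J)\|_{\mathcal T}^2=m_+(J\times I).
$$

The integrand of $\sigma_\perp^+$ is antisymmetric, so $\sigma_\perp^+=0$ for every $\eta$. By (3.6),

$$
\lim_{\eta\to0}\sigma_\perp^-=\frac{e^2}{2\pi}\,\frac1{1+e^{-\mu/k_BT}}, \tag{3.7}
$$

which is (1.2).

*Filled zero modes.* Let the fluxes be arbitrary, and occupy only the Aharonov-Casher zero modes [19] of $H_-$. Then $w=1/E'$ on $E=0$, and $w=0$ elsewhere up to an $M$-null set. By (2.5), $I_>(\beta)\le\beta Z(\beta)\to0$ as $\beta\to\infty$. So (3.4) gives $\int_{E=0}dM/E'=1/4\pi$, and (2.8) yields

$$
\lim_{\eta\to0}\sigma_\perp^-=\frac{e^2}{2\pi},\qquad \lim_{\eta\to0}\sigma_L^-=0. \tag{3.8}
$$

This proves for flux tubes the quantization that Ref. 9 argued for the zero modes of a smooth field.

## IV. Discussion

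The universality found in Ref. 2 is exact. At zero temperature, the part of the Hall conductivity that is odd in the contact coupling has magnitude $e^2/4\pi$, for every flux and every density. This is twice the value reported there. That value was extracted from part of the density-current correlator at small wave vector, whereas we use the response to a uniform field; we have not traced the factor of two.

It may seem odd that two arrays with the same cross section have different Hall conductivities. The phase shifts of a single tube suggest an interpretation. For $H_+$ they equal $-\pi\alpha/2$ for angular momentum $l\le0$, and $+\pi\alpha/2$ for $l\ge1$. For $H_-$ the step between these values is moved by one unit of $l$. This only multiplies the amplitude by an angle-dependent phase, but it displaces the scattered wave sideways by a distance of order $1/k_F$. Such a side jump is the mechanism identified for smooth fields in Ref. 8. At half flux, where the effective Lorentz force vanishes, it accounts for the whole effect.

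The quantization requires no spectral gap. Arbitrarily large empty regions make the spectrum equal to $[0,\infty)$. What it requires is the absence of ballistic motion. The first equality in (3.6) holds also for a periodic array at positive temperature, and there any dispersive band makes the difference smaller than $e^2f(0)/2\pi$. Section II shows that Poisson disorder removes this deficit, however dilute the tubes are.

Two questions remain open. We have shown that $\sigma_L=o(1/\eta)$, but not that it stays finite. And for a general flux and Fermi energy we have determined only the difference of the two Hall conductivities. Their common part, which contains the mean-field Hall effect, is still known only from kinetic and perturbative calculations [3,4,6].
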